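\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\begin{document}
\title[Type-II matrices in a Bose--Mesner algebra]{Type-II Matrices in a
Bose--Mesner Algebra:\\ A Classification by Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{association scheme, complex Hadamard matrix, type-II matrix}
\subjclass[2020]{05E30, 05B34}

\begin{abstract}
A type-II matrix of order $n$ is a complex matrix without zero entries whose
transposed entrywise inverse is $n$ times its inverse.
Ikuta and Munemasa showed, by computer calculations with polynomial ideals,
that the type-II matrices with unit diagonal in the Bose--Mesner algebra of a
certain $3$-class association scheme on $q^2-1$ points form six families.
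We give a short proof of their theorem by hand.
The type-II condition is equivalent to three equations, one of which splits
into three factors and another into two. The six families are the six ways of
choosing a factor from each.
\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a complex matrix of order $n$ with no zero entry, and write
$W^{(-)}$ for the matrix obtained by inverting every entry.
One calls $W$ a type-II matrix if $W{W^{(-)}}^\top=nI$, and a complex Hadamard
matrix if, in addition, all its entries lie on the unit circle.

The search for such matrices in Bose--Mesner algebras goes back to Goethals and
Seidel \cite{GS}, who treated real Hadamard matrices and strongly regular
graphs. Chan and Godsil \cite[Sections 8 and 9]{CG} expressed the type-II
condition through eigenvalues, and studied the resulting equations for strongly
regular graphs and for antipodal distance-regular graphs of diameter $3$.
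Chan \cite{Chan} found complex Hadamard matrices of order $15$ on the line
graph of the Petersen graph, two of which are equivalent to matrices of
Sz\"oll\H{o}si \cite{Sz}.
That graph gives the case $q=4$ of a family of $3$-class association schemes on
$q^2-1$ points, and the main theorem of Ikuta and Munemasa
\cite[Theorem 2]{IM} lists all type-II matrices
$I+w_1A_1+w_2A_2+w_3A_3$ for the whole family.

The proof in \cite{IM} takes the six numbers $w_i/w_j+w_j/w_i$, where $w_0=1$,
as unknowns. It determines the algebraic relations among them, and then locates
the solutions through a series of ideal membership tests in Magma.
The same method is used for a $4$-class scheme in \cite{IM4}.
We know of no earlier proof of the theorem that avoids the computer.

Here we keep $w_1,w_2,w_3$ as the unknowns. We start from the eigenvalue
equations, as in \cite{CG} and \cite{IM}. The new point is that two differences
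of these equations factor, because the corresponding differences of eigenvalues
of $W$ are multiples of $w_1-w_2$ and of $w_3-w_1$.
This leaves six small systems. Four of them have $w_1=w_2$ or $w_1=w_3$, so they
belong to $2$-class fusion schemes and fall under \cite[Section 8]{CG}; we solve
them directly, in a line or two each. Only one of the six takes more than a few
lines, and in Section~\ref{sec:2} we reduce it to a quadratic equation.
In Section~\ref{sec:3}, we factor the type-II condition.
In Section~\ref{sec:4}, we state and prove the theorem, and decide which of the
matrices are complex Hadamard.
No result of the papers cited above is assumed.

\section{The solutions of a pair of equations}\label{sec:2}

Throughout the paper, $q\geq4$ is an integer. For either square root $r$ of
$(17q-1)(q-1)$, put
\begin{equation}\label{eq:a}
\begin{aligned}
a_{0,1}&=\frac{-(q-1)(q-2)+(q+2)r}{2q(q+1)},\\
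a_{0,2}&=-a_{1,3}=\frac{(q+2)(q-1)-(q-2)r}{2q(q-3)},\\
a_{0,3}&=\frac{5q^2-2q-19-(q-1)r}{2(q+1)(q-3)},\\
a_{1,2}&=\frac{2(-q^4+2q^3+4q^2-10q+1+(q-1)r)}{q^2(q+1)(q-3)}.
\end{aligned}
\end{equation}
For nonzero complex numbers $x,y$, set
\[
L=\frac q2(x+y)-(1+xy),\qquad M=\frac q2(x+y)+(1+xy).
\]
In this section we solve the equations
\begin{align}
LM&=xy,\label{eq:A}\\
(1+x)L&=x(1+y).\label{eq:B}
\end{align}
When \eqref{eq:A} holds, $L$ and $M$ are nonzero, and we write
\[
\sigma=\frac ML,\quad
\alpha=\frac{(q+2)\sigma-(q-2)}{2q},\quad
\xi=\frac{(1+x)^2}{x},\quad
\eta=\frac{(1+y)^2}{y}.
\]

\begin{lem}\label{lem:sigma}
Assume \eqref{eq:A}. Then
\begin{gather}
\frac xy+\frac yx=\frac{\sigma+\sigma^{-1}+2}{q^2}-2,\qquad
xy+\frac1{xy}=\frac{\sigma+\sigma^{-1}-10}{4},\label{eq:sym1}\\
\xi+\eta=4+\frac{\sigma-\sigma^{-1}}{2q},\qquad
\xi\eta=\frac{\alpha^2}{\sigma}.\label{eq:sym2}
\end{gather}
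Moreover, \eqref{eq:B} holds if and only if $\xi=\alpha$ and
$\eta=\alpha/\sigma$.
\end{lem}
\begin{proof}
We have
\begin{equation}\label{eq:lin}
x+y=\frac{\sigma+1}{q}L,\qquad 1+xy=\frac{\sigma-1}{2}L,\qquad xy=\sigma L^2,
\end{equation}
and the sum of the first two equations is $(1+x)(1+y)=\alpha L$.
To obtain \eqref{eq:sym1} and \eqref{eq:sym2}, divide each of
\[
(x+y)^2,\quad(1+xy)^2,\quad(x+y)(1+xy),\quad(1+x)^2(1+y)^2
\]
by $xy=\sigma L^2$.

Multiplied by $1+x$, equation \eqref{eq:B} becomes $(1+x)^2L=x\alpha L$, that
is, $\xi=\alpha$. Multiplied by $1+y$, it becomes $\alpha L^2=x(1+y)^2$, that
is, $\eta=\alpha/\sigma$. Conversely, these two equations give back
\eqref{eq:B} unless $1+x=1+y=0$, and in that case \eqref{eq:B} is trivial.
\end{proof}

\begin{lem}\label{lem:solve}
Nonzero complex numbers $x,y$ satisfy \eqref{eq:A} and \eqref{eq:B} if and only
if, for one of the two values of $r$,
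\begin{equation}\label{eq:sol}
x+\frac1x=a_{0,1},\qquad y=\frac{x^2-1}{a_{1,2}x-a_{0,2}}.
\end{equation}
In this case,
\begin{equation}\label{eq:solz}
-xy=\frac{x^2-1}{a_{1,3}x-a_{0,3}}.
\end{equation}
Both denominators are nonzero whenever $x+1/x=a_{0,1}$.
\end{lem}
\begin{proof}
Suppose that \eqref{eq:A} and \eqref{eq:B} hold. By Lemma~\ref{lem:sigma},
\begin{equation}\label{eq:sum}
\alpha+\frac\alpha\sigma=4+\frac{\sigma-\sigma^{-1}}{2q},
\end{equation}
which is the quadratic equation $(q+1)\sigma^2-(8q-4)\sigma-(q-3)=0$.
Since $(4q-2)^2+(q+1)(q-3)=(17q-1)(q-1)$, its solutions are given by
\begin{equation}\label{eq:root}
\sigma=\frac{r+(4q-2)}{q+1},\qquad \sigma^{-1}=\frac{r-(4q-2)}{q-3}.
\end{equation}
Put $z=-xy$. Substituting \eqref{eq:root} in Lemma~\ref{lem:sigma}, we get
\begin{align*}
x+\frac1x&=\alpha-2=a_{0,1},&
\frac xy+\frac yx&=\frac{\sigma+\sigma^{-1}+2}{q^2}-2=a_{1,2},\\
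y+\frac1y&=\frac\alpha\sigma-2=a_{0,2},&
z+\frac1z&=\frac{10-\sigma-\sigma^{-1}}{4}=a_{0,3},
\end{align*}
and $x/z+z/x=-(y+1/y)=a_{1,3}$.

Next, $x^2\neq1$. Indeed, if $x=1$, then \eqref{eq:B} reads $(q-3)(1+y)=0$, so
$y=-1$ and $L=0$. If $x=-1$, then \eqref{eq:B} gives $y=-1$, so
$LM=q^2-4\neq1$. Both contradict \eqref{eq:A}.
Now apply the identity
\[
\Bigl(\frac xw+\frac wx\Bigr)x-\Bigl(w+\frac1w\Bigr)=\frac{x^2-1}{w},
\]
which also underlies \cite[Lemma 4]{IM}, to $w=y$ and to $w=z$.
It gives \eqref{eq:sol} and \eqref{eq:solz}, with nonzero denominators.

It remains to show that each value of $r$, together with each root of
$x+1/x=a_{0,1}$, arises in this way. Given $r$, define $\sigma\neq0$ by
\eqref{eq:root}. Choose a root $\ell$ of
$1+\sigma\ell^2=\frac12(\sigma-1)\ell$, which is necessarily nonzero, and then
choose $x,y$ with
\[
x+y=\frac{\sigma+1}{q}\ell,\qquad xy=\sigma\ell^2.
\]
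Then $L=\ell$ and $M=\sigma\ell$, so \eqref{eq:A} holds with $M/L=\sigma$.
By \eqref{eq:sym2} and \eqref{eq:sum}, the numbers $\xi,\eta$ have the same sum
and the same product as $\alpha,\alpha/\sigma$.
Interchanging $x$ and $y$ does not affect $L$ or $M$, so we may assume
$\xi=\alpha$ and $\eta=\alpha/\sigma$. Then \eqref{eq:B} holds by
Lemma~\ref{lem:sigma}.
Finally, replacing $(x,y)$ by $(1/x,1/y)$ divides $L$ and $M$ by $xy$, and so
preserves \eqref{eq:A}, $\sigma$, $\xi$ and $\eta$. Hence both roots of
$x+1/x=a_{0,1}$ occur.
\end{proof}

\section{The type-II condition in factored form}\label{sec:3}

Let $A_0=I,A_1,A_2,A_3$ be the adjacency matrices of a symmetric association
scheme on $n=q^2-1$ points whose first eigenmatrix is
\begin{equation}\label{eq:P}
P=\begin{bmatrix}
1&\frac{q^2}{2}-q&\frac{q^2}{2}&q-2\\
1&\frac q2&-\frac q2&-1\\
1&-\frac q2+1&-\frac q2&q-2\\
1&-\frac q2&\frac q2&-1
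\end{bmatrix}.
\end{equation}
Thus $A_j=\sum_{k=0}^3P_{k,j}E_k$, where $E_0=\frac1nJ,E_1,E_2,E_3$ are the
primitive idempotents and $J$ is the all-ones matrix.
Such schemes exist when $q$ is a power of $2$; see \cite[Section 12.1]{BCN}.

\begin{lem}\label{lem:factor}
Let $x,y,z$ be nonzero complex numbers, and set
\[
u=\frac q2(x+y),\qquad F=u(y-z)+y(xz+2z-2x-1).
\]
Then $W=A_0+xA_1+yA_2+zA_3$ is a type-II matrix if and only if
\begin{gather}
(x-y)(z-1)(z+xy)=0,\label{eq:E1}\\
u^2=xy\Bigl(3-z-\frac1z\Bigr),\label{eq:E2}\\
(z-x)F=0.\label{eq:E3}
\end{gather}
\end{lem}
\begin{proof}
Write $W=\sum_k\beta_kE_k$ and $W^{(-)}=\sum_k\beta'_kE_k$, so that
\[
W{W^{(-)}}^\top-nI=\sum_{k=0}^3(\beta_k\beta'_k-n)E_k.
\]
This matrix always has zero diagonal, so it vanishes as soon as it is a multiple
of $E_0$. Hence $W$ is type-II if and only if $\beta_k\beta'_k=n$ for $k=1,2,3$,
as observed in \cite[Lemma 6]{IM}.

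Put $s=1-z$ and $t=\frac q2(x-y)$. From \eqref{eq:P},
\[
\beta_1=s+t,\qquad\beta_3=s-t,\qquad\beta_2=\beta_1+(q-1)(z-x).
\]
Inverting $x,y,z$ turns $\beta_k$ into $\beta'_k$, and it turns $s$, $t$, $z-x$
into $-s/z$, $-t/(xy)$, $-(z-x)/(xz)$. Therefore
\[
\beta_3\beta'_3-\beta_1\beta'_1=\frac{2st(z+xy)}{xyz},
\]
and, since $t^2=u^2-q^2xy$,
\[
\frac{\beta_1\beta'_1+\beta_3\beta'_3}{2}
=-\frac{s^2}{z}-\frac{t^2}{xy}
=n+3-z-\frac1z-\frac{u^2}{xy}.
\]
So $\beta_1\beta'_1=\beta_3\beta'_3=n$ is equivalent to \eqref{eq:E1} and
\eqref{eq:E2}. In the same way,
\begin{align*}
\beta_2\beta'_2-\beta_1\beta'_1
&=(\beta_2-\beta_1)\beta'_1+\beta_2(\beta'_2-\beta'_1)\\
&=\frac{(q-1)(z-x)}{xz}\,(xz\beta'_1-\beta_2),
\end{align*}
and
\[
xz\beta'_1-\beta_2
=xz+2z-2x-1+\frac q2\Bigl(x+y-z-\frac{xz}{y}\Bigr)=\frac Fy.
\]
So $\beta_2\beta'_2=\beta_1\beta'_1$ is equivalent to \eqref{eq:E3}.
\end{proof}

\section{Six families of type-II matrices}\label{sec:4}

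We keep the association scheme of Section~\ref{sec:3}.

\begin{thm}[Ikuta and Munemasa {\cite[Theorem 2]{IM}}]\label{thm:main}
For nonzero complex numbers $w_1,w_2,w_3$, the matrix
\[
W=A_0+w_1A_1+w_2A_2+w_3A_3
\]
is type-II precisely in the following cases:
\begin{enumerate}
\item $w_3+\dfrac1{w_3}+q^2-3=0$ and $w_1=w_2=w_3$;
\smallskip
\item $w_3+\dfrac1{w_3}+q^2-3=0$ and
$w_1=w_2=\dfrac{-(q-3)w_3+(q-1)}{q^2-2q-1}$;
\smallskip
\item $w_1+\dfrac1{w_1}=\dfrac{2(q^2-6)}{q^2-4}$, $w_2=-1$ and $w_3=w_1$;
\smallskip
\item $w_1=w_3=1$ and $w_2+\dfrac1{w_2}=-\dfrac{2(q^2-2)}{q^2}$;
\smallskip
\item $w_1+\dfrac1{w_1}=-\dfrac2q$, $w_2=\dfrac1{w_1}$ and $w_3=1$;
\smallskip
\item $w_1+\dfrac1{w_1}=a_{0,1}$ and
$w_i=\dfrac{w_1^2-1}{a_{1,i}w_1-a_{0,i}}$ for $i=2,3$, where the $a_{i,j}$ are
given by \eqref{eq:a} with $r^2=(17q-1)(q-1)$.
\end{enumerate}
In case \textup{(vi)}, one has $w_1w_2=-w_3$.
\end{thm}
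\begin{proof}
Write $(x,y,z)=(w_1,w_2,w_3)$. By Lemma~\ref{lem:factor}, $W$ is type-II if and
only if \eqref{eq:E2} holds, a factor of \eqref{eq:E1} vanishes, and a factor of
\eqref{eq:E3} vanishes. We show that the six resulting systems are equivalent to
(i)--(vi), according to the table below. This proves both directions at once.
\[
\begin{array}{c|ccc}
&x=y&z=1&z=-xy\\
\hline
z=x&\text{(i)}&\text{(iv)}&\text{(iii)}\\
F=0&\text{(ii)}&\text{(v)}&\text{(vi)}
\end{array}
\]

First let $x=y$. Then $u=qx$, and \eqref{eq:E2} reads $z+1/z+q^2-3=0$.
With $z=x$, this is (i). The equation $F=0$ reads
\[
(z+q-2)x=(q-2)z+1.
\]
Using $z^2=-(q^2-3)z-1$, we find
\[
(z+q-2)\cdot\frac{-(q-3)z+(q-1)}{q^2-2q-1}=(q-2)z+1.
\]
Here $z+q-2\neq0$, for otherwise the last equation would give $(q-2)^2=1$.
Thus $F=0$ is equivalent to the formula for $x$ in (ii).

Next let $z=1$. Then \eqref{eq:E2} reads $u^2=xy$, that is,
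$x/y+y/x=-2+4/q^2$. With $z=x$, this is (iv). Also, $u^2=xy$ gives
\[
F=u(y-1)+y-xy=(u+1)(y-u).
\]
We cannot have $u=y$, since then $x=y$ and $u=qy\neq y$.
So the system with $F=0$ amounts to $u=-1$ and $xy=1$, which is (v).

Lastly let $z=-xy$. Then \eqref{eq:E2} reads $u^2=(1+xy)^2+xy$, which is
\eqref{eq:A}. The condition $z=x$ means $y=-1$, and then \eqref{eq:A} becomes
$(q^2-4)(x-1)^2=-4x$. This is (iii). Since
\[
F=y\bigl((1+x)u-x^2y-2xy-2x-1\bigr)=y\bigl((1+x)L-x(1+y)\bigr),
\]
the equation $F=0$ is \eqref{eq:B}. By Lemma~\ref{lem:solve}, the conditions
$z=-xy$, \eqref{eq:A} and \eqref{eq:B} together are equivalent to (vi).
In particular, (vi) implies $w_1w_2=-w_3$.
\end{proof}

The parameter $\sigma$ also settles which of these matrices are complex
Hadamard.

\begin{cor}[{\cite[Corollary 1]{IM}}]
The complex Hadamard matrices among those of Theorem~\textup{\ref{thm:main}} are
the ones in \textup{(iii)}, \textup{(iv)}, \textup{(v)}, and in \textup{(vi)}
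with $r>0$.
\end{cor}
\begin{proof}
A nonzero number $w$ lies on the unit circle if and only if $w+1/w\in[-2,2]$.
This decides (i)--(v). In (vi), we use the notation of Section~\ref{sec:2}, and
note that $|r|>4q-2$.

If $r<0$, then $\sigma<0$ by \eqref{eq:root}, so $x+1/x=\alpha-2<-2$.

If $r>0$, then $\sigma>1$, so $0<\alpha/\sigma<1$. As $y+1/y=\alpha/\sigma-2$,
the number $y$ is non-real and $|y|=1$. By \eqref{eq:lin}, we have
$1+xy=\lambda(x+y)$ with $\lambda$ real. Hence $x=(\lambda y-1)/(y-\lambda)$ has
absolute value $1$, and so does $z=-xy$.
\end{proof}

\end{document}
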